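\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\title{Classification of blow-up profiles for the heat equation\\ with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the blow-up profiles of positive solutions of the heat equation in a half space with the subcritical boundary condition $\pa_\nu u=u^q$, without any symmetry or monotonicity assumption. Unless the whole boundary blows up, the profile at each blow-up point is governed either by an explicit logarithmically corrected quadratic form or by a nonnegative homogeneous polynomial of even degree at least four. The asymptotic formula is uniform up to the boundary and up to the blow-up time. Every profile in this list occurs.
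\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\[
\begin{cases}
\pa_tu=\Delta u&\text{in }\R^n_+\times(0,T),\\
\pa_\nu u=u^q&\text{on }\pa\R^n_+\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^n_+,
\end{cases}
\tag{P}
\]
where $\R^n_+=\{(x',x_n):x_n>0\}$, $\pa_\nu=-\pa/\pa x_n$, $n\ge2$, $q>1$, $(n-2)q<n$, and $u_0\ge0$ is bounded and continuous on $\overline{\R^n_+}$. Let $T<\infty$ be the blow-up time. A point is a blow-up point if $u$ is unbounded in each of its neighborhoods as $t\to T$. Our aim is to describe $u$, and the blow-up profile
\[
U(x)=\lim_{t\to T}u(x,t)\in(0,\infty],
\]
near an arbitrary blow-up point. Such points lie on the boundary, and we place ours at the origin.

Set
\begin{equation}\label{const}
m=\frac1{2(q-1)},\qquad B^{q-1}=\frac{\Gamma(m+1/2)}{\Gamma(m)},\qquad
b=\frac12\int_0^1\frac{t^{q/(q-1)}}{1+t}\,dt,
\end{equation}
\[
\Phi(\xi,h)=\frac B{\Gamma(m)}\int_0^\infty e^{-\lambda h-\sqrt\lambda\,\xi}\lambda^{m-1}d\lambda\qquad(\xi,h\ge0).
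\]
Then $\Phi(x_n,T-t)$ is the self-similar solution of Fila--Quittner \cite{FQ}. We have $\Phi(r\xi,r^2h)=r^{-2m}\Phi(\xi,h)$ and $\Phi(0,h)=Bh^{-m}$. We write
\[
\varphi_0=\Phi(\cdot,1),\qquad\psi=-\pa_h\Phi(\cdot,1)>0,\qquad
\varphi(y,s)=e^{-ms}u(e^{-s/2}y,T-e^{-s}).
\]
By Chleb\'ik--Fila \cite{CF1,CF2}, $\varphi(y,s)\to\varphi_0(y_n)$ locally uniformly as $s\to\infty$. This first approximation does not determine the singularity of $U$ on the boundary.

For the equation $\pa_tu=\Delta u+u^p$, the next approximation and the resulting profiles were found by Filippas--Kohn \cite{FK}, Filippas--Liu \cite{FL}, Herrero--Vel\'azquez \cite{HV1,HV2} and Vel\'azquez \cite{V1,V2}. Solutions with prescribed profiles were constructed by Bricmont--Kupiainen \cite{BK}, and with degenerate profiles by Merle--Zaag \cite{MZ2}.

For (P), Harada \cite{H1} treated $x_n$-axially symmetric solutions. He showed that $\varphi-\varphi_0$ either behaves like $s^{-1}$ times a neutral eigenfunction or decays exponentially. In the first case, assuming also $x'\cdot\nabla'u_0\le0$, he bounded $U(x',0)$ above and below by multiples of $(|\log|x'||/|x'|^2)^m$. He returned to the exact profile in \cite{H2,H3}, and we claim no novelty for the logarithmic profile of axially symmetric solutions. The results of \cite{H1} do not cover nonsymmetric solutions, and they give no boundary profile in the exponential case.

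Our first result classifies all solutions.

\begin{thm}\label{T1}
Let $u$ be any solution of {\rm(P)} which blows up at the origin. Then exactly one of the following cases occurs. The limits are taken as $s\to\infty$, locally uniformly on $\overline{\R^n_+}$.
\begin{itemize}
\item[\rm(I)] There is an orthogonal projection $\Pi\ne0$ of $\R^{n-1}$ such that
\[
\varphi(\sqrt s\,y',y_n,s)\to\Phi(y_n,1+2b|\Pi y'|^2)
\]
and, in $L^2(\R^n_+;e^{-|y|^2/4}dy)$,
\[
\varphi(y,s)=\varphi_0(y_n)-\frac{2b}s\big(|\Pi y'|^2-2\operatorname{tr}\Pi\big)\psi(y_n)+O(s^{-2}\log s).
\]
\item[\rm(II)] There are an even integer $k\ge4$ and a homogeneous polynomial $P\ge0$, $P\not\equiv0$, of degree $k$ such that
\[
\varphi(e^{(1/2-1/k)s}y',y_n,s)\to\Phi(y_n,1+P(y')).
\]
\item[\rm(III)] Every point of $\pa\R^n_+$ is a blow-up point.
\end{itemize}
\end{thm}

To state the profile, define $\Theta\ge0$ by
\[
U(x',0)=B\,\Theta(x')^{-m}.
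\]
The zeros of $\Theta$ are exactly the blow-up points.

\begin{thm}\label{T2}
Let $u$ be as in Theorem {\rm\ref{T1}}. Then
\begin{equation}\label{uniform}
u(x,t)=(1+o(1))\,\Phi\big(x_n,\,T-t+\Theta(x')\big)\qquad\text{as }(x,t)\to(0,T),\ x\in\overline{\R^n_+}.
\end{equation}
Moreover, as $x'\to0$,
\begin{equation}\label{Theta}
\Theta(x')=
\begin{cases}
\dfrac{b|\Pi x'|^2+o(|x'|^2)}{|\log|x'||}&\text{in case {\rm(I)}},\\[3mm]
P(x')+o(|x'|^k)&\text{in case {\rm(II)}},\\
0&\text{in case {\rm(III)}}.
\end{cases}
\end{equation}
\end{thm}

\begin{cor}\label{C}
Suppose that $n=2$ or that $u$ is $x_n$-axially symmetric, and that {\rm(III)} does not hold. Then the origin is an isolated blow-up point, and as $x\to0$ in $\overline{\R^n_+}$ either
\[
U(x)=(1+o(1))\Phi\Big(x_n,\frac{b|x'|^2}{|\log|x'||}\Big)\qquad\text{or}\qquad U(x)=(1+o(1))\Phi(x_n,c|x'|^k)
\]
with $c>0$ and $k\in\{4,6,8,\dots\}$.
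\end{cor}

Case (III) is realized by $\Phi(x_n,T-t)$. The last theorem shows that nothing else can be removed from the list either.

\begin{thm}\label{T3}
Case {\rm(I)} occurs for every orthogonal projection $\Pi\ne0$. Case {\rm(II)} occurs for every homogeneous polynomial $P\ge0$, $P\not\equiv0$, of even degree $k\ge4$. In the latter case the solution can be chosen to blow up only at the origin, even if $P$ has other zeros.
\end{thm}

\begin{rem}
Formula \eqref{uniform} has a relative error in all directions. Along the zero set of $\Pi$ or $P$, however, \eqref{Theta} is only an upper bound for $\Theta$, and we do not determine the next term. Nor do we decide whether (III) forces $u$ to be one dimensional.
\end{rem}

The main difficulty lies in the exponential case. The operator obtained by linearizing at $\varphi_0$ has infinitely many modes in the normal variable, and only $\psi$ corresponds to a change of the blow-up time. The other modes may dominate $\varphi-\varphi_0$ without affecting the profile. Thus $P$ cannot be read off from the leading term of $\varphi-\varphi_0$, and backward uniqueness does not exclude infinitely flat profiles such as $\Theta(x')=e^{-1/|x'|}$. We continue the solution to complex $x'$, on larger and larger domains, until a polynomial appears. If none appears, we show that the solution stays close to $\varphi_0$ on a complex domain of fixed size, which leads to (III).

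Section \ref{S2} collects the basic estimates. Section \ref{S3} studies the dynamics near $\varphi_0$, and Section \ref{S4} contains the analytic continuation argument. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}. Two linear lemmas are proved in the Appendix.

\section{Preliminary}\label{S2}

From now on $d=n-1$, and we write $x,y\in\R^d$ instead of $x',y'$. We start from the following known result.

\begin{thm}[{\cite{CF1}, \cite[Theorem 3.2]{CF2}; see \cite[Theorem 2.1]{H1}}]\label{CF}
The function $(T-t)^mu$ is bounded. If the origin is a blow-up point, then $\varphi(\cdot,s)\to\varphi_0$ locally uniformly on $\overline{\R^n_+}$.
\end{thm}

By parabolic estimates, the spatial derivatives of $\varphi$ of order at most two are bounded for large $s$ (\cite[Lemma 2.1]{H1}). With $\Delta_N$ the Neumann Laplacian, we have
\begin{equation}\label{rep}
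u(x,x_n,t)=e^{(t-t_0)\Delta_N}u(t_0)+2\int_0^{t-t_0}\!\!\int_{\R^d}\frac{e^{-(|x-\tilde x|^2+x_n^2)/4r}}{(4\pi r)^{n/2}}\,u(\tilde x,0,t-r)^q\,d\tilde x\,dr.
\end{equation}
Hence interior points are not blow-up points, and neither are boundary points near which the trace of $u$ is bounded. At these points $U$ exists and is finite and positive. At blow-up points $U=\infty$ by Theorem \ref{CF}.

We rescale only the normal variable and put $w(x,\xi,s)=e^{-ms}u(x,e^{-s/2}\xi,T-e^{-s})$. Then
\begin{equation}\label{w}
\pa_sw=e^{-s}\Delta_xw+w_{\xi\xi}-\frac\xi2w_\xi-mw,\qquad-w_\xi=\min\{w,M_0\}^q\ \text{ at }\xi=0,
\end{equation}
where $M_0=2\sup w\ge2B$. The truncation has no effect here; it will be used in Section \ref{S6}. The function $v=w-\varphi_0$ satisfies $-v_\xi=qB^{q-1}v+F(v)$ at $\xi=0$, where
\[
F(v)=\min\{B+v,M_0\}^q-B^q-qB^{q-1}v .
\]
We always evaluate $F$ on the trace at $\xi=0$. It is analytic near $0$, and on bounded subsets of $[-B,\infty)$ it satisfies $|F(v)-F(\tilde v)|\le C(|v|+|\tilde v|)|v-\tilde v|$.

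\subsection{The linear operator $A$}

Let $A=\pa_\xi^2-\frac\xi2\pa_\xi-m$ with the boundary condition $-g'(0)=qB^{q-1}g(0)$. It is self-adjoint with compact resolvent in $L^2_\rho=L^2(\R_+;\rho\,d\xi)$, $\rho=e^{-\xi^2/4}$ (see \cite[Appendix]{H1}).

\begin{lem}\label{spec}
The first eigenvalue of $A$ is $1$, with eigenfunction $\psi$. The others are less than $-1/2$. Furthermore
\[
c_1:=\frac{F''(0)\psi(0)^3}{2\|\psi\|_{L^2_\rho}^2}=\frac1{16b}.
\]
\end{lem}

\begin{proof}
Differentiating the solution $\Phi(\xi,1+\lambda e^s)$ of \eqref{w} at $\lambda=0$ gives $A\psi=\psi$, and $\psi>0$. If $g(0)=0$, the Gaussian Poincar\'e inequality for the odd extension gives $\int g'^2\rho\ge\frac12\int g^2\rho$. By the min-max principle the second eigenvalue is at most $-\frac12-m$.

The function $g_\beta=\Gamma(\beta)^{-1}\int_0^\infty e^{-\lambda-\sqrt\lambda\xi}\lambda^{\beta-1}d\lambda$ solves $g''-\frac\xi2g'=\beta g$, with $g(0)=1$ and $-g'(0)=N(\beta):=\Gamma(\beta+\frac12)/\Gamma(\beta)$. Green's identity gives $(\beta-\tilde\beta)\int g_\beta g_{\tilde\beta}\rho=N(\beta)-N(\tilde\beta)$. Hence, by the integral formula for $\Gamma'/\Gamma$,
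\[
\int g_\beta^2\rho=N'(\beta)=2N(\beta)\int_0^1\frac{t^{2\beta-1}}{1+t}dt .
\]
Since $\psi=mBg_{m+1}$ and $N(m+1)=qB^{q-1}$, we get $c_1=(q-1)m/(8b)=1/(16b)$.
\end{proof}

Let $X=H^1_\rho(\R_+)$, complexified when necessary, with the equivalent norm $\|g\|=\|(2-A)^{1/2}g\|_{L^2_\rho}$. We write the orthogonal decomposition along $\psi$ as $g=\ell(g)\psi+g^\perp$. Define $\kappa(t)$ by $(\kappa(t),g)_{L^2_\rho}=(e^{tA}g)(0)$. The inequality $|g(0)|^2\le C\|g\|_{L^2_\rho}\|g\|$ and the spectral theorem give
\begin{equation}\label{semi}
\|e^{tA}g^\perp\|\le e^{-t/2}\|g\|,\qquad\|\kappa(t)^\perp\|\le C(1+t^{-3/4})e^{-t/2},\qquad\ell(\kappa(t))=\frac{e^t\psi(0)}{\|\psi\|^2_{L^2_\rho}}.
\end{equation}

Let $d\mu=(4\pi)^{-d/2}e^{-|y|^2/4}dy$, and let $\|\cdot\|_p$ be the norm of $L^p=L^p(\mu;X)$. On $L^2$ we consider $\cL=\Delta_y-\frac y2\cdot\nabla_y+A$. For a polynomial $p$ put $H_p=e^{-\Delta}p$. If $p$ is homogeneous of degree $j$, then $H_p$ is a Hermite polynomial and $\cL(H_p\psi)=(1-j/2)H_p\psi$. The product formula for Hermite polynomials shows that the component of degree $2j-2$ in the Hermite expansion of $H_p^2$ is $2H_{|\nabla p|^2}$. The eigenvalues $1,\frac12,0$ of $\cL$ correspond to $j=0,1,2$, and all others are at most $-\frac12$. For any polynomial $p$,
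\begin{equation}\label{herm}
\int H_p(y+\omega)\,d\mu=p(\omega),\qquad\int yH_p(y+\omega)\,d\mu=2\nabla p(\omega).
\end{equation}
For $|\omega|\le1$, H\"older's inequality gives
\begin{equation}\label{shift}
\|V(\cdot+\omega)\|_4\le C\|V\|_8,\qquad\int(1+|y|)\|V(y+\omega)\|\,d\mu\le C\|V\|_2.
\end{equation}

\subsection{Representation formula}

Fix $M_0\ge2B$ and a large $M_1$. We call a solution $w\ge0$ of \eqref{w} \emph{admissible} if $w\le M_1$ and $\|w(x,\cdot,s)\|\le M_1$ for all $x,s$. Constants may depend on $M_0$ and $M_1$. We regard $v(x,s)$ as an element of $X$, and for a center $a\in\R^d$ we set
\[
V^a(y,s)=v(a+e^{-s/2}y,s),\qquad W^a=V^a+\varphi_0 .
\]
We also call $v$ and $V^a$ admissible. The equation for $V^a$ is autonomous, does not depend on $a$, and has linear part $\cL$. With $G_{s,\sigma}=\exp((e^{-\sigma}-e^{-s})\Delta_x)$, Duhamel's formula reads
\begin{equation}\label{duh}
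v(s)=G_{s,\sigma}e^{(s-\sigma)A}v(\sigma)+\int_\sigma^s\kappa(s-r)\,G_{s,r}F(v(r))\,dr .
\end{equation}

\begin{lem}
Let $v,\tilde v$ be admissible, and let $Z=V^a-\tilde V^a$. Then for $s\ge\sigma$, $t\ge0$ and $1\le p\le8$,
\begin{gather}
\|(v-\tilde v)(x,s)\|\le Ce^{C(s-\sigma)}\big(G_{s,\sigma}\|(v-\tilde v)(\sigma)\|\big)(x),\label{dom}\\
\begin{gathered}
\|Z(s+t)\|_p\le Ce^{Ct}\|Z(s)\|_p,\qquad\|Z(s+2)\|_8\le C\|Z(s)\|_2,\\
\sup_{|y|\le R}\|Z(y,s+1)\|\le C_R\|Z(s)\|_2,
\end{gathered}\label{hyp}\\
\|Z(s+t)-e^{t\cL}Z(s)\|_2\le C\big(\|V^a(s)\|_4+\|\tilde V^a(s)\|_4\big)\|Z(s)\|_4\qquad(t\le1).\label{quad}
\end{gather}
\end{lem}

\begin{proof}
Fix $(x,s)$. By \eqref{duh} and the Lipschitz continuity of $F$, the function $r\mapsto(G_{s,r}\|(v-\tilde v)(r)\|)(x)$ satisfies a Gronwall inequality with the locally integrable kernel $C\|\kappa\|$. This gives \eqref{dom}.

In the variable $y$, $G_{s+t,s}$ is the Ornstein--Uhlenbeck semigroup at time $t$. It maps $L^p(\mu)$ to $L^r(\mu)$ with norm one if $r-1\le e^t(p-1)$ (Nelson \cite{N}). This and its explicit kernel give \eqref{hyp}. Finally, \eqref{quad} follows from \eqref{duh}, H\"older's inequality and \eqref{hyp} with $p=4$.
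\end{proof}

The next lemma is a version of the nondegeneracy criterion of \cite{GK,Hu}.

\begin{lem}\label{reg}
There is $\ep_0>0$ with the following property. If $w$ is admissible on $[\sigma,\infty)$ and $\|W^a(\sigma)\|_4\le\ep_0$, then $w(a,0,s)\le Be^{-m(s-\sigma)}$ for $s\ge\sigma+1$.
\end{lem}

\begin{proof}
Let $\cL_0$ be $\cL$ with the Neumann condition, so that $\|e^{t\cL_0}\|\le C_0e^{-mt}$ on $L^2$. Put $W_i=W^a(\sigma+i)$ and $p=\min\{q,2\}>1$. As in \eqref{quad}, $\|W_{i+1}-e^{\cL_0}W_i\|_2\le C\|W_i\|_4^p$. By \eqref{hyp} with $\tilde w=0$, we have $\|W_i\|_4\le C\|W_{i-2}\|_2$ for $i\ge2$, and $\|W_1\|_4\le C\ep_0$. For small $\ep_0$, induction gives $\|W_i\|_2\le2C_0\ep_0e^{-mi}$. Now apply \eqref{hyp} again.
\end{proof}

\section{Dynamical system approach}\label{S3}

The following dichotomy is modeled on \cite{FK,FL,V2}. We need it in both directions of time.

\begin{pro}\label{dich}
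There is $\ep_1>0$ with the following property. Let $V$ be admissible on a half line $I$, with $\|V(s)\|_2\le\ep_1$ on $I$. Then, as $|s|\to\infty$ in $I$, either
\begin{itemize}
\item[\rm(a)] $\|V(s)\|_2=O(e^{-|s|/8})$, or
\item[\rm(b)] $\|V(s)+\frac{2b}sH_{|\Pi y|^2}\psi\|_2=O(s^{-2}\log|s|)$ for an orthogonal projection $\Pi\ne0$.
\end{itemize}
\end{pro}

\begin{proof}
For integers $i\in I$ put $\eta_i=\max_{l\in I\cap\mathbb Z}e^{-|i-l|/8}\|V(l)\|_2$. We may assume $\eta_i>0$. Then $\eta_i\ge ce^{-|i|/8}$ and $\eta_l\le e^{|i-l|/8}\eta_i$. By \eqref{hyp} and \eqref{quad},
\begin{equation}\label{rec}
\|V(i+1)-e^\cL V(i)\|_2\le C\|V(i-2)\|_2^2\le C\eta_i^2 .
\end{equation}
Write the projection of $V(s)$ onto $\ker\cL$ as $V_{\sf n}(s)=-H_{y\cdot M(s)y}\psi$, with $M$ symmetric. We sum \eqref{rec} from the past for the stable part and from the future for the unstable part. The finite end of $I$ contributes $O(e^{-|i|/2})=o(\eta_i^2)$, and the infinite end contributes nothing because $V$ is bounded. So for large $|i|$,
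\begin{equation}\label{neut}
\|V(i)-V_{\sf n}(i)\|_2+\|V_{\sf n}(i+1)-V_{\sf n}(i)\|_2\le C\eta_i^2,
\end{equation}
with $C$ independent of $\ep_1$.

Call $l$ a contact index if $\eta_l=\|V(l)\|_2$. For small $\ep_1$, \eqref{neut} gives $i_0$ such that $\|V(l\pm1)\|_2>e^{-1/8}\|V(l)\|_2$ at every contact index with $|l|>i_0$. Any maximizer $l$ in the definition of $\eta_i$ is a contact index. Hence $l=i$ or $|l|\le i_0$.

If there is no contact index beyond $i_0$, we get (a). Otherwise let $i$ be one, and let $i'$ be its neighbor with $|i'|=|i|+1$. A maximizer for $\eta_{i'}$ with $|l|\le i_0$ would give $\eta_{i'}\le e^{-1/8}\eta_i<\|V(i')\|_2$, which is absurd. Thus $i'$ is a contact index, and so are all further indices. By \eqref{neut}, \eqref{hyp} and \eqref{quad}, for large $|s|$,
\[
M\ne0,\qquad\|V-V_{\sf n}\|_2\le C|M|^2,\qquad\|V\|_8\le C|M| ,
\]
where $|M|$ is the operator norm. We project the equation onto $\ker\cL$, and use $F(V)=\frac12F''(0)V^2+O(|V|^3)$ and the product formula. This gives
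\[
\dot M=-8c_1M^2+O(|M|^3)=-\frac1{2b}M^2+O(|M|^3).
\]

By Weyl's inequality, each ordered eigenvalue of $M$ is locally Lipschitz and satisfies $\dot\lambda=-\lambda^2/(2b)+O(|M|^3)$ a.e. Since $|M|\le C\ep_1$, the sum $\lambda_{\max}+\lambda_{\min}$ is strictly decreasing near each of its zeros. So eventually $|M|\equiv\lambda_{\max}$ or $|M|\equiv-\lambda_{\min}$. This dominant eigenvalue $\lambda$ satisfies $(1/\lambda)^{\cdot}=1/(2b)+O(|\lambda|)$, whence $\lambda=(2b+o(1))/s$.

Put $Y=sM/(2b)$ and $t=\log|s|$. Then $Y$ is bounded and $dY/dt=Y-Y^2+O(e^{-t})$. Each eigenvalue of $Y$ satisfies the same scalar equation, so it tends to $0$ or $1$, with error $O(te^{-t})$. Therefore $dY/dt=O(te^{-t})$, and $Y=\Pi+O(te^{-t})$ for an orthogonal projection $\Pi\ne0$.
\end{proof}

We next describe how a solution leaves a neighborhood of $\varphi_0$. Set
\[
\Psi_\lambda(s)=\Phi(\cdot,1+\lambda e^s)-\varphi_0 .
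\]
This solves the equation for $V$ as long as $1+\lambda e^s\ge(B/M_0)^{1/m}$.

\begin{lem}\label{esc}
Let $V_j$ be admissible on $[0,\infty)$. Let $0<\ep_j\to0$, $L_j=|\log\ep_j|$ and $\lambda\in\R$. Assume
\begin{equation}\label{eschyp}
\int\ell(V_j(0))\,d\mu=-(\lambda+o(1))\ep_j,\qquad L_j\Big|\int y\,\ell(V_j(0))\,d\mu\Big|^2+\|V_j(0)\|_4^2=o(\ep_j).
\end{equation}
Then, whenever $1+\lambda e^\sigma\ge(B/M_0)^{1/m}$,
\[
\sup_{0\le s\le L_j+\sigma}\|V_j(s)-\Psi_\lambda(s-L_j)\|_2\to0 .
\]
In particular, if $V_j+\varphi_0\le M_0/2$ for all $j$, then $\lambda\ge0$.
\end{lem}

\begin{proof}
We drop the index $j$ and put $Z(s)=V(s)-\Psi_\lambda(s-L)$. Note that $\Psi_\lambda(s)=-\lambda e^s\psi+O(e^{2s})$ as $s\to-\infty$. By \eqref{eschyp} there is $\delta=\delta_j\to0$ such that $\|Z(0)\|_4\le\delta\sqrt\ep$ and
\[
\|e^{i\cL}Z(0)\|_2\le g_i:=\delta\big(\ep e^i+(\ep e^i/L)^{1/2}+\ep^{1/2}\big).
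\]
We claim that $\|Z(i)\|_2\le2g_i$ while $\ep e^i\le\theta$, where $\theta>0$ is small and fixed. Suppose that this holds before $i$. Then $\|Z(l)\|_4\le Cg_l$ for $l<i$ by \eqref{hyp}, and \eqref{quad} gives
\[
\|Z(i)-e^{i\cL}Z(0)\|_2\le C\sum_{l<i}e^{i-l}(g_l^2+\ep e^lg_l)\le C\delta\ep e^i\big(\delta+\theta+L^{-1/2}+L\ep^{1/2}\big)\le g_i .
\]
Here we used $i\le L$. This proves the claim. Since $g_i\le3\delta$ and the remaining time interval has bounded length, \eqref{hyp} gives the convergence. If $\lambda<0$, the trace of $\Psi_\lambda+\varphi_0$ reaches $M_0$, which proves the last assertion.
\end{proof}

As in \cite{MZ1,MZ2}, we shall move the center. The following is immediate from \eqref{herm} and \eqref{shift}.

\begin{lem}\label{move}
Let $p$ be a polynomial and $\ep_j\to0$. Suppose that $\|V^0(s_j)\|_8=O(\ep_j)$ and $\|V^0(s_j)+\ep_jH_p\psi\|_2=o(\ep_j)$. If $|\omega_j|=1$, $\omega_j\to\omega$ and $a_j=e^{-s_j/2}\omega_j$, then $V_j=V^{a_j}(s_j+\cdot)$ satisfies \eqref{eschyp} with $\lambda=p(\omega)$.
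\end{lem}

We deduce a local analogue of the Liouville theorem of \cite{MZ1}.

\begin{lem}\label{liou}
Let $V$ be admissible on $\R$, with $V+\varphi_0\le M_0/2$, and let $\|V(s)\|_2\le\ep_1$ for $s\le0$. Then $V=\Psi_\lambda$ for some $\lambda\ge0$.
\end{lem}

\begin{proof}
Apply Proposition \ref{dich} as $s\to-\infty$. In case (b), Lemma \ref{move} with $s_j=-j$, $\ep_j=1/j$ and $p=-2b|\Pi y|^2$ produces a negative $\lambda$, contrary to Lemma \ref{esc}. So (a) holds.

We use the first inequality of \eqref{rec} and Lemma \ref{A1}, successively with $\gamma=\frac15,\frac25,\frac45$. As $i\to-\infty$ we obtain $V(i)=-e^{i/2}(c\cdot y)\psi+O(e^{4i/5})$. Lemmas \ref{move} and \ref{esc} give $c\cdot\omega\ge0$ for all $\omega$, so $c=0$. One more step, with $\gamma=\frac85$, gives $V(i)=-\lambda e^i\psi+O(e^{8i/5})$. Now apply Lemma \ref{esc} to $V_j=V(\cdot-j)$ with $\ep_j=e^{-j}$.
\end{proof}

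\section{Estimates on a large range}\label{S4}

In this section $v$ is admissible and $\|V^0(s)\|_2=O(e^{-s/8})$ as $s\to\infty$. The letter $i$ denotes a large integer.

\begin{pro}\label{range}
One of the following holds.
\begin{itemize}
\item[\rm(A)] There are a homogeneous polynomial $P\not\equiv0$ of degree $k>2$, $\theta\in(1/k,1/2)$ and $r>0$ such that, with $R_i=re^{-\theta i}$,
\[
\sup_{|x|<R_i}\|v(x,i)+e^iP(x)\psi\|=o(e^iR_i^k).
\]
\item[\rm(B)] There is $R>0$ such that $\sup_{|x|<R}\|v(x,i)\|\to0$.
\end{itemize}
\end{pro}

\subsection{Continuation to complex domains}

Put
\[
D_R=\{z\in\mathbb C^d:|\operatorname{Re}z|+2|\operatorname{Im}z|<R\}.
\]
Domains of this shape are natural for the heat equation; see \cite{SW}. For a function $h$ on $\R^d$, let $|h|_R$ be the supremum on $D_R$ of the norm of the holomorphic extension of $h|_{\{|x|<R\}}$. A bound for $|h|_R$ includes the assertion that this extension exists. We set $|h|_0=0$.

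\begin{lem}\label{step}
Let $\sigma$ be large, and let $\ep\ge e^{-\sigma}$ be small. Suppose that $|v(\sigma)|_R\le\ep$ for some $R\ge0$.
\begin{itemize}
\item[\rm(i)] If $\|v(x,\sigma)\|\le\ep$ for real $|x|<R+3\sigma e^{-\sigma/2}$, then $|v(s)|_{R(s)}\le C\ep$ for $\sigma\le s\le\sigma+1$, where $R(s)=R+(e^{-\sigma}-e^{-s})^{1/2}$.
\item[\rm(ii)] If $3\sigma e^{-\sigma/2}\le\eta<R$, then $|v(\sigma+1)-e^Av(\sigma)|_{R-\eta}\le C\ep(\ep+e^{-\sigma/2}/\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
The heat kernels below have times at most $e^{-\sigma}$. Their tails beyond the distance $\sigma e^{-\sigma/2}$ are therefore $O(e^{-c\sigma^2})=O(\ep^2)$.

(i) By \eqref{dom}, $\|v(x,s)\|\le C\ep$ for real $|x|<R+2\sigma e^{-\sigma/2}$. Consider the continuous functions $\tilde v$ on $\{(z,s):z\in D_{R(s)},\ \sigma<s\le\sigma+1\}$ which are holomorphic in $z$ and bounded by $C_1\ep$. Extend them by $v$ to real $|x|\ge R(s)$, and insert them in the integral in \eqref{duh}. Since $R(s)\le R(r)+(e^{-r}-e^{-s})^{1/2}$, Lemma \ref{A2} applies. On $D_{R(s)}$, the first term of \eqref{duh} is $O(\ep)$. The second is $O(\ep^2)$, and its Lipschitz constant with respect to $\tilde v$ is $O(\ep)$. So there is a fixed point if $C_1$ is large and $\ep$ is small. The same Lipschitz estimate on the real balls shows that it agrees with $v$ there.

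(ii) Put $h=e^Av(\sigma)$. The proof of (i), with radius $R-\eta$, gives $|v(\sigma+1)-G_{\sigma+1,\sigma}h|_{R-\eta}\le C\ep^2$. Let $z\in D_{R-\eta}$. Cauchy's estimate gives $\|h(\zeta)-h(z)\|\le C\ep|\zeta-z|/\eta$ for $\zeta\in D_R$. Lemma \ref{A2}, applied to $h-h(z)$, now gives $\|G_{\sigma+1,\sigma}h(z)-h(z)\|\le C\ep e^{-\sigma/2}/\eta+C\ep^2$.
\end{proof}

\begin{lem}\label{alt}
If {\rm(A)} fails, then
\begin{equation}\label{flat}
|v(s)|_{e^{-\theta s}}=O(e^{-s/4})\qquad\text{for every }\theta>0 .
\end{equation}
\end{lem}

\begin{proof}
Call $\theta\in(0,1/2)$ \emph{good} if there are $r,\gamma>0$ such that $|v(i)|_{R_i}=O(e^{-\gamma i})$, where $R_i=re^{-\theta i}$.

\emph{Step 1. A good exponent exists.}
For $|x|\le e^{-\sigma/2}$, \eqref{shift} and \eqref{hyp} give $\|V^x(\sigma)\|_2\le Ce^{-\sigma/8}$. Hence $\|v(x,s)\|\le Ce^{C(s-\sigma)-\sigma/8}$ for $s\ge\sigma+1$. Taking $\sigma=(1-c)s$ with $c$ small, we get for large $s$
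\[
\|v(x,s)\|\le e^{-s/10}\qquad(x\in\R^d,\ |x|\le e^{-(1-c)s/2}).
\]
Given $i$, let $\sigma=\lceil(1-c')i\rceil$ with $0<c'<c$. Apply Lemma \ref{step}(i) at time $\sigma$ with $R=0$, and then at the times $\sigma+1,\dots,i-1$ with $R=e^{-\sigma/2}/2$. If $c'$ is small, we obtain $|v(i)|_R\le C^{i-\sigma}e^{-\sigma/10}\le e^{-i/20}$. So $(1-c')/2$ is good.

\emph{Step 2. If $\theta$ is good and {\rm(A)} fails, one can take $\gamma=1/4$.}
Let $\cB$ be the space of bounded holomorphic maps $D_1\to X$. Put $g_i(z)=v(R_iz,i)$ and $(\cT g)(z)=e^Ag(e^{-\theta}z)$. Suppose $\gamma<1/4$. By Lemma \ref{step}(ii) with $\eta=R_i-R_{i+1}$,
\[
g_{i+1}=\cT g_i+O(e^{-(\gamma+\delta)i}),\qquad\delta=\min\{\gamma,\tfrac12-\theta\}.
\]
Let $K=\lfloor3/(2\theta)\rfloor$. For $0\le j\le K$, let $\cB_j$ consist of the functions $p\psi$ with $p$ a homogeneous polynomial of degree $j$. Let $\cB'$ consist of those $g$ for which $\ell(g(z))=O(|z|^{K+1})$. These invariant subspaces decompose $\cB$. We have $\cT=e^{1-j\theta}$ on $\cB_j$, and
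\[
\|\cT^i|_{\cB'}\|\le Ce^{(1-(K+1)\theta)i}+e^{-i/2}\le Ce^{-i/2}.
\]
Choose $\gamma'\in(\gamma+\delta/2,\gamma+\delta)$ not of the form $j\theta-1$. Lemma \ref{A1} gives
\[
g_i=\sum_{j\theta-1<\gamma'}e^{(1-j\theta)i}p_j\psi+O(e^{-\gamma'i}).
\]
If some $p_j$ is nonzero, let $k$ be the least such $j$. Then $k\theta>1$ because $g_i\to0$, and (A) holds with $P=-r^{-k}p_k$. Otherwise we replace $\gamma$ by $\gamma'$. After finitely many repetitions, $\gamma\ge1/4$.

\emph{Step 3. If $\theta$ is good with $\gamma=1/4$, then $\theta'=12\theta/13$ is good.}
Fix a large $i_0$, and put $R_i'=R_{i_0}e^{-\theta'(i-i_0)}\ge R_i$ for $i\ge i_0$. We show by induction that $|v(i)|_{R_i'}\le e^{-i/10}$. This is true for $i=i_0$. If it holds before $i$, then Lemma \ref{step}(ii) shows that $v(R'_i\,\cdot,i)\in\cB$. Decompose this function as in Step 2, using $\theta'$ and $K'=\lfloor3/(2\theta')\rfloor$.

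By Cauchy's estimate on $D_{R_i}$ and $K'(\theta-\theta')\le1/8$, its polynomial part is at most
\[
Ce^{-i/4}(R_i'/R_i)^{K'}\le Ce^{-i/8}.
\]
By Lemma \ref{step}(ii), its part in $\cB'$ is at most
\[
Ce^{-(i-i_0)/2}e^{-i_0/4}+C\sum_{i_0\le l<i}e^{-(i-l)/2}e^{-l/10}\big(e^{-l/10}+e^{-(1/2-\theta)l}\big).
\]
The constants do not depend on $i_0$, so the total is at most $e^{-i/10}$ if $i_0$ is large.

By Steps 1--3, arbitrarily small exponents are good with $\gamma=1/4$. Lemma \ref{step}(i) covers noninteger times.
\end{proof}

\subsection{The infinitely flat case}

We now assume \eqref{flat} and prove (B). Let $c_\alpha(s)\in X$ be the Taylor coefficients of $v(\cdot,s)$ at $0$. A subscript $\alpha$ also denotes the Taylor coefficients of other functions. By \eqref{flat} and Cauchy's estimate, $c_\alpha(s)\to0$ for each $\alpha$. For the same reason there are $C$ and $s_1$ such that
\begin{equation}\label{cauchy}
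\|c_\alpha(s)\|\le Ce^{-s/4}2^{-|\alpha|}e^{|\alpha|s/100}\qquad\text{for all }\alpha\text{ and }s\ge s_1 .
\end{equation}
Treating $e^{-s}\Delta v$ as a source, we see that $c=c_\alpha$ solves
\begin{equation}\label{ode}
c(s)=e^{(s-\sigma)A}c(\sigma)+\int_\sigma^s\big(e^{(s-r)A}f(r)+\kappa(s-r)g(r)\big)dr
\end{equation}
with $g=F(v)_\alpha$ and $f=e^{-s}(\Delta v)_\alpha=e^{-s}\sum_l(\alpha_l+1)(\alpha_l+2)c_{\alpha+2e_l}$.

For bounded $f,g$, let $\cG(f,g)$ be the unique bounded solution of \eqref{ode} on $[\sigma,\infty)$ with $c(\sigma)^\perp=0$. Its $\psi$-component is obtained by integrating from $+\infty$. Since all the $c_\alpha$ are bounded,
\begin{equation}\label{LP}
c_\alpha=e^{(s-\sigma)A}c_\alpha(\sigma)^\perp+\cG\big(e^{-s}(\Delta v)_\alpha,F(v)_\alpha\big).
\end{equation}
Write $\|c\|_{(\nu)}=\sup_{s\ge\sigma}e^{-\nu(s-\sigma)}\|c(s)\|$. By \eqref{semi}, $\cG$ is bounded in this norm for $0\le\nu\le4/5$. For $\nu\ge6/5$ we can use \eqref{ode} directly. Thus every bounded solution satisfies
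\begin{equation}\label{wt}
\|c\|_{(\nu)}\le\|c(\sigma)\|+C(\|f\|_{(\nu)}+\|g\|_{(\nu)}),\qquad\nu\in[0,\tfrac45]\cup[\tfrac65,\infty),
\end{equation}
with $C$ independent of $\nu$ and $\sigma$.

\begin{lem}\label{jets}
Let $\sigma$ be large, $\varrho=e^{-\sigma/100}$ and $1\le N\le3\sigma^{11}$. Then
\[
\sum_{|\alpha|\le N}\varrho^{|\alpha|}\sup_{s\ge\sigma}\|c_\alpha(s)\|\le Ce^{-\sigma/4}.
\]
\end{lem}

\begin{proof}
Put $\nu_\alpha=\frac25(|\alpha|-N)_+$, $m_\alpha=\varrho^{|\alpha|}\|c_\alpha\|_{(\nu_\alpha)}$ and $S(\sigma)=\sum_{|\alpha|\le2N}m_\alpha$. All the $\nu_\alpha$ are allowed in \eqref{wt}. If $|\alpha|>2N$, then $\nu_\alpha\ge|\alpha|/5$, and \eqref{cauchy} gives $m_\alpha\le Ce^{-\sigma/4}2^{-|\alpha|}$. Since $\nu_{\alpha+2e_l}\le\nu_\alpha+1$, it follows that
\[
\sum_{|\alpha|\le2N}\varrho^{|\alpha|}\|e^{-s}(\Delta v)_\alpha\|_{(\nu_\alpha)}\le Ce^{-\sigma}N^2\varrho^{-2}(S+e^{-\sigma/4}).
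\]
Also $\nu_\alpha+\nu_\beta\le\nu_{\alpha+\beta}$. Expanding $F$ in a power series, we get
\[
\sum_{|\alpha|\le2N}\varrho^{|\alpha|}\|F(v)_\alpha\|_{(\nu_\alpha)}\le CS^2,
\]
provided that $S$ is less than a fixed small number. We sum \eqref{wt}, use \eqref{cauchy} at time $\sigma$, and absorb the small terms. This gives constants $c_*,C,\sigma_*$, independent of $N$, such that
\[
S(\sigma)\le c_*\ \Longrightarrow\ S(\sigma)\le Ce^{-\sigma/4}<c_*\qquad(\sigma\ge\sigma_*,\ N\le3\sigma^{11}).
\]
For fixed $N$, the function $S$ is continuous and tends to $0$ as $\sigma\to\infty$. Hence $S(\sigma)\le Ce^{-\sigma/4}$ on the whole of this range.
\end{proof}

The next lemma converts flatness at one point into smallness of the unstable component on almost the whole complex domain.

\begin{lem}\label{key}
Let $\sigma$ be a large integer, $\ep=e^{-\sigma/5}$, $\delta=\sigma^{-2}$ and $\frac12e^{-\sigma/100}\le R\le1$. If $|v(\sigma)|_R\le\ep$, then
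\[
|\ell(v(\sigma))|_{(1-2\delta)R}\le C\ep^2 .
\]
\end{lem}

\begin{proof}
Let $J=\sigma^{11}$. For $s\ge\sigma$ define $g^0=0$ and
\[
g^{j+1}(z)=e^{(s-\sigma)A}v(z,\sigma)^\perp+\cG\big(e^{-s}\Delta g^j(z),F(g^j(z))\big),\qquad0\le j<J .
\]
By induction, $g^j$ is holomorphic in $z\in D_{(1-j\delta/J)R}$ and bounded there by $2\ep$, uniformly in $s$. Indeed, by Cauchy's estimate, the term $\cG(\cdots)$ is at most
\[
Ce^{-\sigma}(J/\delta R)^2\ep+C\ep^2\le C\ep^2
\]
on the next domain. In particular $|\ell(g^J(\sigma))|_{(1-\delta)R}\le C\ep^2$. It remains to estimate $h=\ell(v(\sigma)-g^J(\sigma))$, which is $O(\ep)$ on $D_{(1-\delta)R}$.

With $\varrho=e^{-\sigma/100}$, put
\[
d_j=\sum_{|\alpha|\le3J-2j}\varrho^{|\alpha|}\|c_\alpha-g^j_\alpha\|_{(0)} .
\]
Lemma \ref{jets} gives $d_0\le Ce^{-\sigma/4}$. If $d_j\le d_0$, the corresponding weighted sums for $v$ and $g^j$ are at most $2d_0$. Subtracting the recursion from \eqref{LP}, we therefore obtain inductively
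\[
d_{j+1}\le C(e^{-\sigma}J^2\varrho^{-2}+d_0)\,d_j\le e^{-\sigma/5}d_j .
\]
So the Taylor polynomial $h_J$ of $h$ of degree $J$ satisfies $|h_J|_1\le C\varrho^{-J}e^{-J\sigma/5}\le e^{-\sigma}$.

The remainder $\tilde h=h-h_J$ is $O(|z|^{J+1})$ at $0$, and is bounded by $1$ on $D_{(1-\delta)R}$. For complex $|\omega|<1$, put $\zeta(\omega)=1-(1-\omega)^{1/5}$. Then $|1-\zeta|<2^{1/5}$ and $|\arg(1-\zeta)|<\pi/10$, which imply $|\operatorname{Re}\zeta|+2|\operatorname{Im}\zeta|<1$. Hence multiplication by $\zeta$ maps each $D_r$ into itself. For $z\in D_{(1-\delta)R}$, apply the Schwarz lemma to $\omega\mapsto\tilde h(\zeta(\omega)z)$ at $\omega=1-\delta^5$. This gives
\[
|\tilde h((1-\delta)z)|\le(1-\delta^5)^J\le e^{-\sigma}.
\]
Thus $|h|_{(1-2\delta)R}\le2e^{-\sigma}\le\ep^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{range}]
Suppose that (A) fails, so that \eqref{flat} holds. For a large $i_0$, put $R_{i_0}=e^{-i_0/100}$ and $R_{i+1}=(1-2i^{-2})R_i$. Then $R_i\ge R_{i_0}/2$ for all $i\ge i_0$. The inequality $|v(i)|_{R_i}\le e^{-i/5}$ holds for $i=i_0$ by \eqref{flat}. If it holds for $i$, then Lemma \ref{key}, \eqref{semi} and Lemma \ref{step}(ii) with $\eta=R_i-R_{i+1}$ give
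\[
|v(i+1)|_{R_{i+1}}\le\big(e^{-1/2}+Ce^{-i/5}+Ci^2e^{-i/2+i/100}\big)e^{-i/5}\le e^{-(i+1)/5}.
\]
So it holds for all $i\ge i_0$, and (B) follows with $R=R_{i_0}/2$.
\end{proof}

\section{Spatial singularities of the blow-up profile}\label{S5}

We return to a solution $u$ of (P). We first show that convergence to $\Psi_\lambda$ persists up to the blow-up time.

\begin{lem}\label{final}
Let $a_j\in\R^d$, $0<\tau_j\to0$ and $\lambda\ge0$. Suppose that $V^{a_j}(s+|\log\tau_j|)\to\Psi_\lambda(s)$ in $L^2$ for every $s\in\R$. Put
\[
u_j(x,\xi,t)=\tau_j^mu(a_j+\sqrt{\tau_j}\,x,\sqrt{\tau_j}\,\xi,T+\tau_jt).
\]
If $t_j<0$ and $(\xi_j,t_j)\to(\xi,t)$, then $u_j(0,\xi_j,t_j)\to\Phi(\xi,\lambda-t)\in(0,\infty]$. In particular $\Theta(a_j)/\tau_j\to\lambda$.
\end{lem}

\begin{proof}
We have $u_j\le M_0|t|^{-m}$. By \eqref{hyp}, $u_j\to\Phi(\xi,\lambda-t)$ locally uniformly for $t<0$. So let $t=0$.

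Apply \eqref{rep} to $u_j(0,\xi_j,t_j)$ with $t_0=-\delta$. The first term converges to $(e^{\delta\Delta_N}\Phi(\cdot,\lambda+\delta))(\xi)$, which tends to $\Phi(\xi,\lambda)$ as $\delta\to0$. The second term is nonnegative. This settles the case $\xi=\lambda=0$, where the limit is infinite.

In the other cases we show that the second term tends to $0$ with $\delta$, uniformly for large $j$. If $\xi>0$, it is at most $C\int_0^\delta r^{-1/2-mq}e^{-c/r}dr$. The same bound always holds for the contribution of $|\tilde x|>1$. If $\lambda>0$, fix $\sigma$ with $\|\Phi(\cdot,1+\lambda e^\sigma)\|<\ep_0/2$. By \eqref{hyp} and boundedness, for large $j$ we have $\|W^a(\sigma+|\log\tau_j|)\|_4\le\ep_0$ whenever $|a-a_j|\le\sqrt{\tau_j}$. Lemma \ref{reg} then bounds $u_j(\tilde x,0,t)$ uniformly for $|\tilde x|\le1$ and $-1<t<0$. So the contribution of $|\tilde x|\le1$ is $O(\sqrt\delta)$.

For the last assertion, take $\xi_j=0$ and let $t_j\to0$ sufficiently fast.
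\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Recall that $w\le M_0/2$. By Theorem \ref{CF} and the derivative bounds, $\|V^0(s)\|_2\to0$.

\emph{Step 1. Proof of \eqref{uniform}.}
Fix $s_*$ such that $\|V^0(s)\|_2<\ep_1/2$ for $s\ge s_*$. Let $s(a)\le\infty$ be the first time after $s_*$ at which $\|V^a(s)\|_2\ge\ep_1$. By continuity, $s(a)\to\infty$ as $a\to0$.

Take any sequence $(a_j,x_{n,j},t_j)\to(0,0,T)$ with $t_j<T$, and put
\[
\tau_j=T-t_j+x_{n,j}^2+e^{-s(a_j)} .
\]
Along a subsequence, $(T-t_j)/\tau_j\to h$ and $x_{n,j}/\sqrt{\tau_j}\to\xi$. By parabolic compactness we may also assume that $V^{a_j}(\cdot+|\log\tau_j|)$ converges in $C_{\rm loc}(\R;L^2)$. Since $|\log\tau_j|\le s(a_j)$, Lemma \ref{liou} shows that the limit is $\Psi_\lambda$ with $\lambda\ge0$.

If $h=\xi=0$, then $s(a_j)-|\log\tau_j|\to0$, so $\|\Psi_\lambda(0)\|=\ep_1$ and $\lambda>0$. Thus $\Phi(\xi,h+\lambda)$ is always finite and positive. By Lemma \ref{final} and the homogeneity of $\Phi$, both
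\[
\tau_j^mu(a_j,x_{n,j},t_j)\qquad\text{and}\qquad\tau_j^m\Phi(x_{n,j},T-t_j+\Theta(a_j))
\]
converge to this number. This proves \eqref{uniform}.

\emph{Step 2. Expansion of $\Theta$.}
By Propositions \ref{dich} and \ref{range}, one of (b), (A), (B) holds. Let $a_j=r_j\omega_j$ with $r_j\to0$, $|\omega_j|=1$ and $\omega_j\to\omega$.

In case (b), we use Lemma \ref{move} with $s_j=2|\log r_j|$, $\ep_j=1/|\log r_j|$ and $p=b|\Pi y|^2$. The $L^8$ bound follows from \eqref{hyp}. Lemmas \ref{esc} and \ref{final}, with $\tau_j=e^{-s_j}\ep_j=r_j^2/|\log r_j|$, give $\Theta(a_j)/\tau_j\to b|\Pi\omega|^2$. This is the first line of \eqref{Theta}.

In case (A), choose $i_j$ with $R_{i_j+1}<2r_j\le R_{i_j}$, and put $\ep_j=e^{i_j}r_j^k\to0$. Then
\[
V^{a_j}(y,i_j)=-\ep_jP\big(\omega_j+e^{-i_j/2}y/r_j\big)\psi+o(\ep_j)\qquad\text{for }|y|<e^{i_j/2}r_j .
\]
This radius grows exponentially in $i_j$, so $\|V^{a_j}(i_j)+\ep_jP(\omega)\psi\|_4=o(\ep_j)$. Lemmas \ref{esc} and \ref{final} give $P(\omega)\ge0$ and $\Theta(a_j)/r_j^k\to P(\omega)$. Hence $k$ is even, $k\ge4$, and the second line of \eqref{Theta} holds.

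\emph{Step 3. Case {\rm(B)} implies {\rm(III)}.}
In case (B), the interior $\Omega$ of the closed set $\{\Theta=0\}\subset\R^d$ is nonempty. If $\Omega\ne\R^d$, there is an open ball in $\Omega$ with a boundary point $a\notin\Omega$. Then $a$ is a blow-up point at which (B) fails. By Step 2, $\Theta$ has at $a$ one of the first two expansions in \eqref{Theta}. Since $\Theta=0$ on the ball, the polynomial in this expansion vanishes on a half space, which is impossible.

The three expansions in \eqref{Theta} exclude each other. Inserting them in \eqref{uniform} gives the limits in Theorem \ref{T1}, and the $L^2$ expansion in (I) is (b).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
Under the assumptions, $\Pi$ is the identity in case (I), and $P=c|x|^k$ in case (II). Let $t\to T$ in \eqref{uniform}. As functions of $h$, $\Phi(\xi,h)$ is decreasing and $h^m\Phi(\xi,h)=\varphi_0(\xi/\sqrt h)$ is nondecreasing. So a relative error $o(1)$ in $\Theta$ produces a relative error $o(1)$ in $\Phi$.
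\end{proof}

\section{Solutions with prescribed profiles}\label{S6}

\subsection{Proof of Theorem \ref{T3} (case (I))}

That monotonicity selects the neutral mode is due to Harada (see \cite[Remark 1.1]{H1}). We include a short argument. After rotating and adding variables on which the solution does not depend, it suffices to treat $\Pi={\rm Id}$.

Take $u_0=\varphi_0(x_n)+e^{-|x|^2}$. Then $u\ge\Phi(x_n,1-t)$, so $u$ blows up. It is radially decreasing in $x$, so the origin is a blow-up point. The function $Y=-\pa_{y_1}V^0$ is positive for $y_1>0$. It solves $\pa_sY=(\cL-\frac12)Y$, with the Robin coefficient $qB^{q-1}$ replaced by $q(W^0)^{q-1}$.

Let $\chi>0$ be the first Dirichlet eigenfunction of $-\Delta+\frac y2\cdot\nabla$ on $\{|y|<R,\ y_1>0\}$. For large $R$ its eigenvalue is less than $\frac12+\frac1{20}$. Let $\tilde\psi>0$ be the first eigenfunction of $A$ with a slightly smaller Robin coefficient, chosen so that its eigenvalue exceeds $1-\frac1{20}$. Then $J(s)=\iint Y\chi\tilde\psi\rho\,d\xi\,d\mu>0$ satisfies $J'\ge-J/10$ for large $s$. Integration by parts gives $J\le C\|V^0\|_2$. So (a) of Proposition \ref{dich} fails and (I) holds. By symmetry, $\Pi={\rm Id}$.\qed

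\subsection{Proof of Theorem \ref{T3} (case (II))}

We solve the truncated problem \eqref{w} with $M_0=2B$ by a shooting argument, as in \cite{BK}. We then show that the truncation never acts, by moving the center as in \cite{MZ2}.

\emph{Step 1. An approximate solution.}
Let $s_0$ be large, and put $\nu=k/2-1\ge1$ and
\[
p_s(y)=e^{-\nu s}P(y)+s_0e^{-(\nu+1)s}|y|^{k+2}.
\]
Then $-H_{p_s}\psi$ solves $\pa_sV=\cL V$. If $k\ge6$, set $f_2=0$ and $V_2=0$. If $k=4$, set $f_2=\frac12F''(0)\psi(0)^2e^{-2s}H_P^2$. We expand $H_P^2$ in Hermite polynomials and apply the Fredholm alternative for $A$ to each term. This gives a solution
\[
V_2=e^{-2s}\big(Y_0+(s-s_0)Y_1\big)
\]
of the linearized equation with boundary source $f_2$, where $Y_0,Y_1$ are fixed $X$-valued polynomials in $y$. The $\psi$-component is resonant only in degree $6$, so
\begin{equation}\label{Y1}
\ell(Y_1)=2c_1H_{|\nabla P|^2}.
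\end{equation}
For a solution of \eqref{w}, write $V^0=-H_{p_s}\psi+V_2+Z$. Then $Z$ solves the linearized equation with boundary source $F(V^0)-f_2$.

\emph{Step 2. Shooting.}
Fix $\vartheta\in(\nu+1,\nu+\frac32)$ such that $-\vartheta$ is not an eigenvalue of $\cL$, and put
\[
\zeta(s)=e^{-(\nu+1)s_0-\vartheta(s-s_0)} .
\]
Let $\pi$ be the spectral projection of $\cL$ for the eigenvalues above $-\vartheta$. Its range is finite dimensional. By density, $\pi$ has a linear right inverse $\iota$ with values in $C_c^\infty(\overline{\R^n_+})$. We take the initial data
\[
W^0(y,\xi,s_0)=\Phi\big(\xi,1+H_{p_{s_0}}(y)\big)+\iota(c),\qquad c\in\operatorname{ran}\pi .
\]
From $H_P\ge-C(1+|y|^{k-2})$ and $H_{|y|^{k+2}}\ge\frac12|y|^{k+2}-C$ we get $\inf H_{p_{s_0}}\ge-o(1)$ as $s_0\to\infty$. Also
\begin{equation}\label{taylor}
\|\Phi(\cdot,1+h)-\varphi_0+h\psi\|\le Ch^2\qquad(h\ge-1/2).
\end{equation}
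Hence we may use $\pi Z(s_0)$, ranging over the closed ball of radius $\zeta(s_0)$, as the parameter. Then $|c|+\|Z(s_0)\|_8\le C\zeta(s_0)$ and $0<w(s_0)\le(1+o(1))\varphi_0$. Since $2^q\varphi_0$ is a supersolution and the flux is bounded, the solutions are admissible on $[s_0,\infty)$, uniformly in $s_0$. By comparison and \eqref{dom},
\begin{equation}\label{early}
w(x,0,s)\le B+o(1)\qquad(x\in\R^d,\ s_0\le s\le s_0+1).
\end{equation}

Suppose that $\|Z\|_2\le C_1\zeta$ up to time $s$. By \eqref{hyp}, $\|V^0(s)\|_8\le Ce^{-\nu s}$. If $k\ge6$, the source is $O(e^{-2\nu s})$ in $L^2(\mu)$. If $k=4$, the function $V^0+e^{-s}H_P\psi$ is $O(se^{-2s})$ in $L^2$ and $O(e^{-s})$ in $L^8$. It is therefore $O(se^{-5s/3})$ in $L^{8/3}$, and by H\"older's inequality the source is $O(se^{-8s/3})$. In both cases
\[
\|F(V^0)-f_2\|_{L^2(\mu)}\le Ce^{-(\nu+3/2)s}\le Ce^{-s_0/2}\zeta(s).
\]
For large $s_0$, Duhamel's formula gives $\|(1-\pi)Z\|_2\le C_2\zeta$, with $C_2$ independent of $C_1$. Take $C_1=C_2+2$. Then the bound $\|Z\|_2\le C_1\zeta$ persists as long as $\|\pi Z\|_2\le\zeta$.

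Moreover $\frac d{ds}(\|\pi Z\|_2^2/\zeta^2)>0$ when $\|\pi Z\|_2$ first equals $\zeta$. If this happened for every parameter, the value of $\pi Z/\zeta$ at that time would define a continuous retraction of a ball onto its boundary. So for some parameter,
\begin{equation}\label{trapped}
\|Z(s)\|_2\le C\zeta(s),\qquad\|V^0(s)\|_8\le Ce^{-\nu s}\qquad(s\ge s_0).
\end{equation}

\emph{Step 3. The truncation never acts.}
We claim that, for large $s_0$, every $a\ne0$ admits $\sigma\ge s_0$ with
\begin{equation}\label{claim}
\|W^a(\sigma)\|_4<\ep_0,\qquad w(a,0,s)<2B\quad(s_0\le s\le\sigma+1).
\end{equation}
It suffices to verify this along a subsequence of an arbitrary sequence $s_0\to\infty$, $a=a(s_0)$. Put
\[
r=|a|,\quad s_1=\max\{s_0,-2\log r\},\quad\omega=e^{s_1/2}a,\quad\delta=r^{k-2}+s_0r^k,
\]
\[
\ep=p_{s_1}(\omega)=e^{s_1}\big(P(a)+s_0r^{k+2}\big)\ge s_0r^k .
\]
Note that $|\omega|\ge1$, with equality if $s_1>s_0$. By \eqref{early}, \eqref{trapped} and \eqref{hyp}, $w(a,0,s)\le B+o(1)$ for $s\le s_1+1$.

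The derivatives of $p_{s_1}$ at $\omega$ of order at least two are $O(\delta)$. Since $P\ge0$, we have $|\nabla P(a)|^2\le Cr^{k-2}P(a)$, and so $|\nabla p_{s_1}(\omega)|^2\le C\ep\delta$. Thus $h=H_{p_{s_1}}(\omega+\cdot)$ satisfies
\begin{equation}\label{h}
\int h\,d\mu=\ep,\qquad\Big|\int yh\,d\mu\Big|^2\le C\ep\delta,\qquad\|h-\ep\|_{L^8(\mu)}\le C(\sqrt{\ep\delta}+\delta).
\end{equation}

Suppose first that $\ep\to0$. Then $r\le e^{-s_0/(k+2)}$, so
\[
\delta\le2r^{k-2},\qquad\delta^2\le4r^k=o(\ep),\qquad|\log\ep|\le k|\log r| .
\]
Write $V^a(s_1)=-h\psi+E$. If $s_1=s_0$, then \eqref{taylor} and $\zeta(s_0)\le r^k$ give $\|E\|_4\le C(\ep^2+\delta^2+r^k)=o(\ep)$. If $s_1>s_0$, then $E=(V_2+Z)(\omega+\cdot,s_1)$, and \eqref{herm}, \eqref{shift}, \eqref{Y1} and \eqref{trapped} give
\[
\Big|\int\ell(E)\,d\mu\Big|\le Cr^k(1+s_1P(\omega))=o(\ep),\qquad\Big|\int y\,\ell(E)\,d\mu\Big|\le Cs_1r^k,
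\]
as well as $\|V^a(s_1)\|_4\le Cr^{k-2}$. In either case, \eqref{h} shows that $V^a(s_1+\cdot)$ satisfies \eqref{eschyp} with $\lambda=1$. So Lemma \ref{esc} applies.

Suppose next that $\ep\to\lambda\in(0,\infty]$. Then $s_1=s_0$ and $\delta/\ep\to0$. Indeed, $\delta\to0$ if $r\le e^{-s_0/8}$, and otherwise $\delta/\ep\le e^{-s_0}(r^{-4}+r^{-2})\to0$. By \eqref{h} and \eqref{hyp}, $W^a(s_0+t)\to\Phi(\cdot,1+\lambda e^t)$ in $L^4$, locally uniformly in $t\ge0$. The limit is $0$ if $\lambda=\infty$.

In both situations, $W^a$ follows a one dimensional solution whose trace is at most $B$, until that solution is as small in $X$ as we wish. Together with \eqref{hyp}, this proves \eqref{claim}.

\emph{Step 4. Conclusion.}
Fix a large $s_0$. By \eqref{claim} and Lemma \ref{reg}, $w\le2B$ on the boundary for all times. Hence $w$ comes from a solution $u$ of (P) with $T=e^{-s_0}$. The first inequality of \eqref{claim} persists for nearby centers, so Lemma \ref{reg} shows that no $a\ne0$ is a blow-up point. The origin is one, by \eqref{trapped}.

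Finally, $\|V^0(s)+e^{-\nu s}H_P\psi\|_2=o(e^{-\nu s})$. Lemmas \ref{move}, \ref{esc} and \ref{final}, with $s_j=2|\log r_j|$ and $\ep_j=r_j^{k-2}$, give $\Theta(x)=P(x)+o(|x|^k)$. By Theorem \ref{T2}, case (II) holds with this $P$.\qed

\appendix
\section{Appendix}

\subsection{Linear recursions}

\begin{lem}\label{A1}
Let $\cT$ be a bounded operator on a Banach space which is a finite direct sum $\bigoplus_j\cB_j\oplus\cB'$ of closed invariant subspaces. Assume that $\cT=e^{\lambda_j}$ on $\cB_j$ and that $\|\cT^i|_{\cB'}\|\le Ce^{-i/2}$ for $i\ge0$. Let $\gamma>-1/2$ be different from all $\lambda_j$, and let $g_i$ be a bounded sequence with
\[
g_{i+1}=\cT g_i+O(e^{\gamma i})\qquad\text{as }i\to+\infty\quad(\text{resp. }i\to-\infty).
\]
Then $g_i=\sum e^{\lambda_ji}p_j+O(e^{\gamma i})$ with $p_j\in\cB_j$, where the sum is over $\lambda_j>\gamma$ {\rm(}resp.\ $\lambda_j<\gamma${\rm)}.
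\end{lem}

\begin{proof}
The $\cB_j$-component of $e^{-\lambda_ji}g_i$ has increments $O(e^{(\gamma-\lambda_j)i})$. For the indicated $j$ these are summable, and $p_j$ is the limit. For the other $j$, summation from a fixed index gives the bound $O(e^{\gamma i})$. For the $\cB'$-component, iterate the recursion forward from a fixed index (resp.\ from $-\infty$).
\end{proof}

\subsection{The heat kernel on complex domains}

\begin{lem}\label{A2}
Let $h:\R^d\to X$ be bounded and measurable, with $|h|_R<\infty$ for some $R\ge0$. Let $t>0$, $z\in D_{R+\sqrt t}$ and $x_0=\operatorname{Re}z$. Then
\[
\|e^{t\Delta}h(z)\|\le Ct^{-d/2}\int_{\R^d}e^{-|x-x_0|^2/8t}\|h(\zeta(x))\|\,dx,
\]
where $\zeta(x)\in D_R\cup\R^d$ has real part $x$. If $z\in D_R$, one can also arrange that $|\zeta(x)-z|\le2|x-x_0|$.
\end{lem}

\begin{proof}
Choose $x_0+\mathrm iy_0\in D_R\cup\R^d$ within distance $\sqrt t/2$ of $z$, taking $z$ itself if $z\in D_R$. If $y_0=0$, let $\zeta(x)=x$. Otherwise choose $r$ with $2|y_0|<r<R-|x_0|$, and let
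\[
\zeta(x)=x+\mathrm i\,(1-|x-x_0|/r)_+\,y_0 .
\]
The deformation from $x$ to $\zeta(x)$ takes place inside $D_R$. By Cauchy's theorem on each line parallel to $y_0$, we may compute $e^{t\Delta}h(z)$ on this contour. Its Jacobian has modulus at most $3/2$. Since $|\operatorname{Im}(z-\zeta)|\le\frac12(|x-x_0|+\sqrt t)$, we have
\[
\operatorname{Re}\sum_l(z_l-\zeta_l)^2\ge\tfrac12|x-x_0|^2-\tfrac t2 .
\]
This gives the estimate. If $z\in D_R$, then $|\operatorname{Im}(z-\zeta)|\le\frac12|x-x_0|$, which gives the last assertion.
\end{proof}

\end{document}
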